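\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,times}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title[Moduli components for odd determinant and $c_2=6,8$]{All moduli components for stable rank 2 bundles with odd determinant and $c_2=6,8$ on the projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

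\begin{abstract}
We determine all irreducible components of the moduli spaces of stable rank 2 bundles on $\PP^3$ with $c_1=-1$ and $c_2=6,8$. Fontes and Jardim showed that each of these spaces has at least four components. We prove that the first has exactly four, of dimensions $43$, $43$, $45$, $50$, and that the second has exactly six, of dimensions $59$, $59$, $62$, $64$, $67$, $78$. All of them are unirational, and in both cases the bundles with minimal spectrum form an irreducible family.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Stable rank 2 bundles on $\PP^3$ have been studied for half a century, but their moduli spaces are understood for only a few Chern classes. The spectrum of Barth and Elencwajg \cite{BE78} and the minimal monad of Horrocks \cite{Ho64} divide each moduli space into finitely many pieces. The difficulty is that a piece need not be irreducible, and that its dimension can exceed the one predicted by counting equations.

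Let $\B(e,n)$ be the moduli space of stable rank 2 bundles on $\PP^3$ with $c_1=e\in\{0,-1\}$ and $c_2=n$. For even determinant, the components are known when $n\le5$, see \cite{H78,ES,C,AJTT}. For odd determinant $n$ is even, and the literature contains the following results:
\begin{itemize}
\item $\B(-1,2)$ is irreducible \cite{HS81,M81}, and $\B(-1,4)$ has two components \cite{BM85};
\item the constructions of Hartshorne \cite{H78} and Ein \cite{Ein88} give three components of $\B(-1,6)$ and three of $\B(-1,8)$;
\item Fontes and Jardim found a fourth component in each of these two spaces, of dimension at least $45$ and $59$ respectively \cite[Theorems 18 and 20]{FJ21};
\item Fontes and Santos showed that the first of these has dimension exactly $45$ \cite{FS26}.
\end{itemize}
In this paper we complete the classification for $n=6$ and $n=8$. We prove that \emph{$\B(-1,6)$ has exactly four irreducible components, of dimensions $43,43,45,50$, and $\B(-1,8)$ has exactly six, of dimensions $59,59,62,64,67,78$}. The components of dimension $62$ and $64$ are not among those found in \cite{FJ21}.

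The proof rests on a feature of odd determinant: the equations of a minimal monad are bilinear in two matrices $a$ and $b$. For fixed $a$, the excess in the dimension of the space of solutions $b$ is the dimension of one graded piece of the exterior square of $\coker a$. We compare this excess with the codimension of the locus where it occurs. Barth used a fibration in linear spaces in a similar spirit for instanton bundles with $c_2=4$ \cite{Ba81}.

In Section \ref{sec:monads} we set up the splitting monads introduced by Rao \cite{R87}, following the treatment of even determinant by Coand\u{a} \cite{Co24}, and we bound the degeneracy of $a$. Section \ref{sec:types} lists the possible minimal monads and reduces the problem to dimension estimates. We derive this list afresh, since it contains types missing from the tables in \cite{FJ21}. From that paper we use only Theorem 7 and three explicit examples.

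Section \ref{sec:linear} collects results on matrices of linear forms. They are applied in Section \ref{sec:minimal} to bundles with minimal spectrum, while the other spectra are treated in Section \ref{sec:other}. The main results, Theorems \ref{thm6} and \ref{thm8}, are proved in Section \ref{sec:moduli}, where we also settle the alternative left open in \cite[Remark 21]{FJ21}.

We work over $\CC$. We write $\OO=\OO_{\PP^3}$, and $S$ is the homogeneous coordinate ring of $\PP^3$.

\section{Monads and spectra for bundles with odd determinant}\label{sec:monads}

Let $\E$ be a stable rank 2 bundle with $c_1(\E)=-1$ and $c_2(\E)=2m$. For $i\ge0$, let $s_i$ be the multiplicity of $i$ in its spectrum. By \cite[Section 7]{H80}, there is an integer $d$ such that $s_i>0$ exactly when $i\le d$, and
\begin{equation}\label{spec}
\sum_i s_i=m,\qquad h^1(\E(l))=\sum_i s_i\max(0,i+l+2)\quad\text{for } l\le-1.
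\end{equation}
Moreover, if $s_i=1$ for some $i\ge1$, then $s_j=1$ for $i\le j\le d$ \cite[Proposition 5.1]{H82}. We refer to $(s_0,\dots,s_d)$ as the spectrum, and call it \emph{minimal} if $d=0$.

The minimal Horrocks monad of $\E$ is unique up to isomorphism, and the twisted symplectic form of $\E$ lifts to it. See \cite{BH78,R87} and \cite[Section 1]{Co24}, whose arguments are unaffected by the twist. Writing $\varphi^T$ for the dual of $\varphi$ twisted by $\OO(-1)$, the monad has the form
\[
A^\vee(-1)\xrightarrow{\ \Omega\alpha^T\ } B\oplus B^\vee(-1)\xrightarrow{\ \alpha\ }A .
\]
Here $\Omega$ is the standard symplectic matrix, $A$ and $B$ are sums of line bundles, the summands of $B$ have degree $\ge0$, and $\rank B=\rank A+1$. We call $(A,B)$ the \emph{type} of $\E$. The \emph{degree} of a row of $\alpha$ is the degree of the corresponding summand of $A$.

Split $A=A_+\oplus A_0$ into the summands of degree $>0$ and those of degree $\le0$, and let $t$ be the number of summands $\OO$ in $A_0$. By minimality, $\alpha$ and the monad equations take the form
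\begin{equation}\label{eqs}
\alpha=\begin{pmatrix}a&b\\0&b_0\end{pmatrix},\qquad ab_0^T=0,\qquad ab^T=ba^T .
\end{equation}
Since $b_0$ is surjective, $G:=\coker(b_0^T\colon A_0^\vee(-1)\to B)$ is a bundle of rank $\rank A_++1$. The map $a$ factors through $G$, and $\E$ is also the cohomology of
\begin{equation}\label{reduced}
A_+^\vee(-1)\longrightarrow G\oplus G^\vee(-1)\xrightarrow{(a,b)}A_+ .
\end{equation}
Stability means that $a$ is injective on $H^0(G)$. We set
\[
N:=\coker\big(H^0_*(B)\xrightarrow{a}H^0_*(A_+)\big),\qquad Q:=\textstyle\bigwedge^2_SN,\qquad k:=\dim Q_1 .
\]
Thus $k$ is the corank of the linear map $b\mapsto ab^T-ba^T\in H^0(\bigwedge^2A_+(1))$. We denote the generators of $N$ by $e_1,e_2,\dots$, in order of increasing degree. Let $D_i\subset\PP^3$ be the determinantal scheme where $a$ has corank at least $i$; the support of $Q$ is $D_2$.

Let $\rho_i$ be the number of summands $\OO(i)$ in $A$. By \eqref{spec} and \cite[Theorem 7]{FJ21},
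\begin{equation}\label{rho}
\rho_i=0\ \ (i>d+1),\qquad \rho_{d+1}=s_d,\qquad \rho_i\le s_{i-1}-1\ \ (1\le i\le d).
\end{equation}
For $i\ge1$, let $\beta_i$ be the number of summands $\OO(i)$ in $B$ minus their number in $A_0^\vee(-1)$. For $l\le-1$ we have $h^1(\E(l))=h^0(A_+(l))-h^0(G(l))$. Taking fourth differences in \eqref{spec} gives
\begin{equation}\label{beta}
\beta_i=\rho_i-s_{i-1}+2s_i-s_{i+1},\qquad\text{hence}\qquad c_1(G)=c_1(A_+)-s_0+t .
\end{equation}

\begin{Lemma}\label{degeneracy}
Let $\Sigma$ be $\PP^3$ or a normal surface in it, with hyperplane class $\eta$. Let $r$ be the rank of $\coker(a|_\Sigma)$ and $T$ the divisor of its torsion subsheaf. Then $c_1(\coker(a|_\Sigma))=r\eta+T+D$ with $D$ effective, and $\E|_\Sigma$ contains $\OO_\Sigma((t-s_0+3r)\eta+T+2D)$. In particular,
\[
t-s_0+3r+\deg T+2\deg D\le\begin{cases}-1&\text{if }\Sigma=\PP^3,\\ d&\text{if $\Sigma$ is a plane.}\end{cases}
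\]
In these two cases, if $r=1$ and $D=0$, then a nontrivial constant combination of the rows of $a$ of degree $1$ vanishes on $\Sigma$.
\end{Lemma}

\begin{proof}
The torsion free part of $\mathcal N:=\coker(a|_\Sigma)$ is a quotient of $A_+|_\Sigma$. This gives the first and the last assertions. The subcomplex $G\to A_+$ of \eqref{reduced} yields an exact sequence
\begin{equation}\label{kernels}
0\to\ker(a^T|_\Sigma)\to\ker(a|_\Sigma\colon G|_\Sigma\to A_+|_\Sigma)\to\E|_\Sigma .
\end{equation}
The first term is $\mathcal N^\vee(-1)$, of rank $r$ and class $-2r\eta-D$. By \eqref{beta}, the second has rank $r+1$ and class $(t-s_0+r)\eta+T+D$. The reflexive hull of their quotient is the required subsheaf. The inequalities follow from $H^0(\E)=0$ and $H^1(\E(-d-2))=0$.
\end{proof}

From now on $m\in\{3,4\}$. Taking $\Sigma=\PP^3$, we see that either $s_0=4$, $t=0$, $r=1$, $T=0$ and $a$ has a zero row, or else
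\begin{equation}\label{generic}
a\text{ is generically surjective and }\ t+\deg T\le s_0-1,
\end{equation}
where $T$ is the divisorial part of $D_1$. The extreme case $t=s_0-1$ leads to curves, as in \cite{R87,Co24}.

\begin{Lemma}\label{curve}
If $t=s_0-1$, then $\coker(a^T\colon A_+^\vee(-1)\to G^\vee(-1))$ is the ideal sheaf of a locally Cohen--Macaulay curve $C$. We have $N=H^0_*(\omega_C(3))$, and $C$ determines $(G,a)$ up to isomorphism. If moreover $A_0=\OO^t$, then $N$ is Cohen--Macaulay and $\pi_*\OO_C=\bigoplus_i\OO_{\PP^1}(-i)^{s_i}$ for a general linear projection $\pi\colon C\to\PP^1$.
\end{Lemma}

\begin{proof}
Since $T=0$, the cokernel is torsion free of rank one, and it has $c_1=0$ by \eqref{beta}. Dualizing, we get
\[
0\to\OO(-1)\to G\to A_+\to\omega_C(3)\to0.
\]
As $H^1_*(G)=0$, this identifies $N$. The bundle $G^\vee(-1)$ is the extension of $\I_C$ defined by minimal generators of $N$. If $A_0=\OO^t$, the kernel of $B\to A_+$ is $\OO(-1)^{s_0}$, so $N$ is Cohen--Macaulay and its Hilbert function is polynomial in degrees $\ge-2$. By \eqref{spec}, $\pi_*\omega_C(3)=\bigoplus\OO_{\PP^1}(i+1)^{s_i}$, and duality gives $\pi_*\OO_C$.
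\end{proof}

\begin{Lemma}\label{lines}
The curves $C\subset\PP^3$ with $\pi_*\OO_C=\OO_{\PP^1}^j$ are local complete intersections, and they depend on at most $4j$ parameters.
\end{Lemma}

\begin{proof}
Put $R=H^0(\OO_C)$. Then $C=\PP^1\times\Spec R$ is a family of lines. The tangent space of $\Spec R$ at a point gives a trivial subbundle of the normal bundle $\OO_{\PP^1}(1)^2$ of the corresponding line, so it has dimension at most one. Hence $\Spec R$ is curvilinear of length $j$, and $C$ is determined by a morphism from it to the Grassmannian of lines.
\end{proof}

\section{Possible minimal monads for $c_2=6,8$}\label{sec:types}

To each type we attach the integers
\begin{align*}
\Delta&:=\hom(B,A)+\hom(A,B)-\hom(A,A)-\hom(B,B)\\
&\qquad+h^0(A\otimes B(1))-h^0(\textstyle\bigwedge^2A(1))-h^0(S^2B(1)),\\
\delta&:=\Delta-\gamma+h^0(\textstyle\bigwedge^2A_0(1)),
\end{align*}
where $\gamma$ is the number of entries of $\alpha$ of degree zero.

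\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$c_2$&Spectrum&$h^1$&$\Delta$&$A_+$&$B$&$\delta$ for $t=0,1,\dots$&Label\\
\hline\hline
6&$(3)$&$0,0$&43&$1^3$&$0^{4+t}$&\textbf{43}, 38, 35&(M1)\\
&$(2,1)$&$1,0$&43&$2$&$0^2$&\textbf{43}&(M2)\\
&&&&$2,1$&$1,0^{2+t}$&42, 39&(M3)\\
&$(1,2)$&$2,0$&45&$2^2$&$1^3$&\textbf{45}&(M4)\\
&$(1,1,1)$&$3,1$&50&$3$&$2,0$&\textbf{50}&(M5)\\
\hline
8&$(4)$&$0,0$&59&$1^4$&$0^{5+t}$&\textbf{59}, 53, 49, 47&(M6)\\
&$(3,1)$&$1,0$&58&$2,1$&$0^{3+t}$&58, 54, 52&(M7)\\
&&&&$2,1^2$&$1,0^{3+t}$&56, 52, 50&(M8)\\
&$(2,2)$&$2,0$&59&$2^2$&$1^2,0^{1+t}$&\textbf{59}, 57&(M9)\\
&&&&$2^2,1$&$1^3,0^{1+t}$&56, 54&(M10)\\
&$(1,3)$&$3,0$&62&$2^3$&$1^5$&\textbf{62}&(M11)\\
&$(2,1,1)$&$3,1$&64&$3,1$&$2,0^{2+t}$&\textbf{64}, 61&(M12)\\
&$(1,2,1)$&$4,1$&67&$3$&$1^2$&\textbf{67}&(M13)\\
&&&&$3,2$&$2,1^2$&66&(M14)\\
&$(1,1,1,1)$&$6,3$&78&$4$&$3,0$&\textbf{78}&(M15)\\
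\hline
\end{tabular}
\medskip
\caption{Possible types. The third column lists $h^1(\E(-2))$ and $h^1(\E(-3))$. The columns $A_+$ and $B$ list the degrees of the summands, with multiplicities as exponents. We have $A_0=\OO^t$, except that $A_0=\OO(-1)$ in (M11). The types in bold are called \emph{principal}.}
\label{table}
\end{table}

\begin{prop}
The type of every bundle in $\B(-1,6)$ or $\B(-1,8)$ appears in Table \ref{table}.
\end{prop}

\begin{proof}
The table contains all spectra allowed by Section \ref{sec:monads}. Suppose that $A_0$ has a summand $\OO(-j)$ with $j\ge1$, and take $j$ maximal. The map $\OO(j-1)\to B$ vanishes nowhere, so by minimality $\sum_{i\ge j}\beta_i\ge4$. By \eqref{rho} and \eqref{beta}, this sum is at most $s_j+\sum_{i=j}^d(s_i-1)$. Hence the spectrum is $(1,3)$ and $j=1$.

For the other spectra, therefore, $A_0=\OO^t$. The list now follows from \eqref{rho}, \eqref{beta}, $\beta_i\ge0$ and $t\le s_0-1$. In (M2) we have $t=0$ because three forms always have a common zero.

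For the spectrum $(1,3)$ we get $t=0$, $A_+=\OO(2)^3$, $A_0=\OO(-1)^u$ and $B=\OO(1)^5\oplus\OO^{u-1}$. If $u>1$, then $G$ has a summand $\OO$, and the curve $C$ of Lemma \ref{curve} lies in a plane. This contradicts $H^1_*(\I_C)=H^1_*(G^\vee(-1))\ne0$.
\end{proof}

Let $X$ be an irreducible component of $\B(-1,2m)$. By the type of $X$ we mean that of its general bundle. Let $\cP_X$ be an irreducible component, dominating $X$, of the variety of monads of this type whose cohomology is general in $X$. Let $\cR_X$ be its image in the variety $\cR$ of minimal pairs $(a,b_0)$ with $b_0$ surjective and $ab_0^T=0$. The \emph{expected dimension} of $\cP_X$ or of $\cR$ is the number of coefficients allowed by minimality, minus the number of scalar equations in \eqref{eqs} which define it. Put
\[
\varepsilon:=\dim\cP_X-\operatorname{expdim}\cP_X,\qquad c:=\operatorname{expdim}\cR-\dim\cR_X .
\]
From now on $a$, $k$ and so on refer to a general point of $\cP_X$.

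\begin{prop}\label{count}
We have
\[
\max(16m-5,\Delta)\le\dim X=\delta+\varepsilon\le\delta+k-c .
\]
If $t=s_0-1$ and the curves $C$ arising from $X$ depend on $v$ parameters, then
\begin{equation}\label{curvecount}
\dim X\le v+f+k-1,\qquad f:=h^0(G\otimes A_+(1))-h^0(\textstyle\bigwedge^2A_+(1))-h^0(S^2G(1)).
\end{equation}
Finally, every stable bundle of principal type lies in an irreducible family of dimension at least $\Delta$ of bundles of that type.
\end{prop}

\begin{proof}
The connected group $\Gamma=\operatorname{Aut}(A)\times\operatorname{Sp}(B\oplus B^\vee(-1))$ has dimension $\hom(A,A)+\hom(B,B)+h^0(S^2B(1))$. Two minimal monads with isomorphic cohomology are isomorphic as complexes. Their dualities then differ by a self-adjoint automorphism, which has a square root that is a polynomial in it. So the two monads lie in one $\Gamma$-orbit.

The symmetric square of the monad, twisted by $\OO(1)$, is a complex of sums of line bundles with cohomology $S^2\E(1)$. Since $H^0(S^2\E(1))=0$, its complex of global sections is exact in degrees $\le0$. For the types in Table \ref{table}, this says that the Lie algebra of the stabilizer of $\alpha$ is $\Hom(A,B)$. Subtracting the dimension of an orbit gives $\dim X=\delta+\varepsilon$. The same count gives the last assertion, because $\delta=\Delta$ for principal types. The equations \eqref{eqs} are linear in $b$, so $\varepsilon\le k-c$.

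The bound $\dim X\ge16m-5$ is standard \cite[Section 4]{H78}. Now allow nonzero constants in $\alpha$, and consider the scheme defined by $\alpha\Omega\alpha^T=0$ in $H^0(\bigwedge^2A(1))$. Near a point of $\cP_X$, all its points are monads of general bundles in $X$, and so they are minimal. Counting these equations gives $\dim X\ge\Delta$.

For \eqref{curvecount}, fix $(G,a)$. The cohomology of \eqref{reduced} does not change if $b$ is rescaled, or replaced by $b+a\sigma$ with $\sigma\in H^0(S^2G(1))$. The map $\sigma\mapsto a\sigma$ is injective because $\ker a=\OO(-1)$. This leaves $f+k-1$ parameters.
\end{proof}

If $a\mapsto ab_0^T$ is surjective for all $b_0$, for instance if $A_0=0$, then $\cR$ is irreducible of the expected dimension and $c$ is the codimension of $\cR_X$ in it. If in addition $k=c=0$, then $\cP_X$ is dense in a vector bundle over an open subset of $\cR$, so $X$ is unirational and determined by its type. For a principal type, Proposition \ref{count} gives $k\ge c$. In that case it is therefore enough to prove
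\begin{equation}\label{goal}
k>0\ \Longrightarrow\ k<c .
\end{equation}

\section{Matrices of linear forms}\label{sec:linear}

In this section $a\colon W\otimes\OO\to H\otimes\OO(1)$ is any matrix of linear forms with $\dim H=m\in\{3,4\}$. Let $h(j)$ and $\bar h(j)$ be the dimensions of $Q$ and $Q/wQ$ in the degree $j$ above that of the generators, where $w$ is a general linear form. Clearly $h(j)\le h(j-1)+\bar h(j)$.

Let $\mathbb G$ be the Grassmannian of rank 2 quotients $H\to\U$, and let $Z\subset\mathbb G\times\PP^3$ be the zero scheme of $W\otimes\OO\to\U(1)$. It maps onto $D_2$, and isomorphically if $D_3=\emptyset$. The next proof uses a Koszul complex and Bott's theorem, in the way familiar from the theory of Koszul modules \cite{AFPRW}.

\begin{Lemma}\label{bott}
If $Z$ is finite, then $h(3)\le\operatorname{length}Z$. In particular, $h(3)=0$ if $D_2=\emptyset$.
\end{Lemma}

\begin{proof}
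Consider the Koszul complex with terms $K_i=\bigwedge^i(W\otimes\U^\vee)\otimes\det\U\boxtimes\OO(3-i)$. The cokernel of $H^0(K_1)\to H^0(K_0)$ has dimension $h(3)$. The homology sheaves have finite support, so it suffices to show that $H^{i-1}(K_i)=0$ for $i\ge2$.

The factor on $\mathbb G$ is a sum of bundles $S_\lambda\U^\vee\otimes\det\U$ with $\lambda_1+\lambda_2=i$. By Bott's theorem, such a bundle can have cohomology only in degree $0$, in degree $m-2$ if $\lambda_1\ge m$, and in degree $2m-4$ if $\lambda_2\ge m+1$. The factor $\OO(3-i)$ has only $H^0$, for $i\le3$, and $H^3$, for $i\ge7$. For $i=2,3$ we would need $i-1=m-2$ with $i\ge m$. For $i\ge7$ we would need $i-4=2m-4$ with $i\ge2m+2$. Both are impossible.
\end{proof}

Next, let $\Phi\colon\OO_{\PP^1}^{m+1}\to H\otimes\OO_{\PP^1}(1)$ be a pencil of matrices. Its kernel is a sum of $p+1$ bundles $\OO(-i)$, and its cokernel is a sum of $p$ bundles $\OO(j+1)$ and a torsion sheaf $\mathcal T$, where $i,j\ge0$. Let $\tau$ and $\mu$ be the lengths of $\mathcal T$ and $\bigwedge^2\mathcal T$, and let $\sigma$ be the number of points in the support of $\mathcal T$. The generic rank is $m-p=\sum i+\sum j+\tau$. Let $g$ be the number $h(1)$ for $\Phi$, computed over the coordinate ring of $\PP^1$. Let $\theta$ be the codimension of the set of pencils with the same discrete Kronecker invariants as $\Phi$.

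\begin{Lemma}\label{pencil}
If $p=0$, then $g=\mu$. In general,
\begin{equation}\label{theta}
\theta\ge\sum_{i,j}(i+j+2)+\sum_{i>i'}(i-i'-1)+(2p+2)\tau+2\mu-\sigma .
\end{equation}
If $\Phi$ has rank at least $2$ at every point, then $4g<\theta$ unless $p=\tau=0$.
\end{Lemma}

\begin{proof}
View $\Phi$ as a complex $P$ in degrees $0,1$; in the derived category, $P\simeq\ker\Phi\oplus\coker\Phi[-1]$. The orbit of $\Phi$ has codimension $\dim\Ext^1(P,P)$, and it moves in a family with $\sigma$ parameters. Since $\dim\Ext^1(\mathcal T,\mathcal T)=\tau+2\mu$, this gives \eqref{theta}. Likewise,
\[
g=\dim\mathbb H^2(S^2P(-1))=\sum_{i,j}\max(0,i-j-1)+\sum_{\{j,j'\}}(j+j'+2)+p\tau+\mu ,
\]
where the second sum runs over pairs of distinct summands. Now assume that the rank is always at least $2$.

If $p=0$, the corank is at most $2$, so $2\mu\le\tau$ and $\sigma\le\tau-\mu$. Then $4g-\theta\le\mu-\tau$, which is negative unless $\tau=0$.

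If $p=1$, then $\mu=0$ and $\sigma\le\tau\le3-i-i'-j$, say with $i\ge i'$. When $j\ge1$ or $i\le1$, the first sum in $g$ vanishes and $4g-\theta\le-4+3$. Otherwise $j=0$, and $4g-\theta$ is at most $4-6+1$ for $i=2$ and at most $8-7-2$ for $i=3$.

If $p=2$, then $m=4$, $\tau=0$ and $\sum i+\sum j=2$. If some $i$ equals $2$, then $4g=16$ and $\theta\ge18$. Otherwise $4g-\theta\le\sum j-2\sum i-4<0$.
\end{proof}

\begin{Lemma}\label{growth}
Assume that $a$ is generically surjective, $\dim W>m$ and $\dim D_2\le1$. Then
\[
h(1)\le m(m-1),\qquad h(2)\le h(1)+\lfloor h(1)/2\rfloor,\qquad h(3)\le h(1)+2\lfloor h(1)/2\rfloor .
\]
If $D_2$ is finite, then $h(3)\le h(2)$ and $(h(1),h(2))\ne(6,9)$.
\end{Lemma}

\begin{proof}
Grade $Q$ so that it is generated in degree $0$, and choose general coordinates $x,y,z,w$. On the line $z=w=0$, a general set of $m+1$ columns gives a pencil with $p=\mu=0$. By Lemma \ref{pencil}, $Q_0$ generates $Q$ over $\CC[z,w]$. Hence $h(1)\le m(m-1)$ and $\bar h$ is non-increasing. Now $\bar h(1)$ is the number of Kronecker blocks $\CC^j\to\CC^{j+1}$ of the pencil $z,w\colon Q_0\to Q_1$. All of them have $j\ge1$, so $2\bar h(1)\le h(1)$. This proves the three inequalities.

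Let $D_2$ be finite. Adding the columns $H\otimes w$ to $a$ and applying Lemma \ref{bott}, we get $\bar h(3)=0$. Suppose that $(h(1),h(2))=(6,9)$. Then $\bar h(1)=3$, and so $Q_0=Q'\oplus Q''$, where $z$ and $w$ kill $Q''$, $\dim Q'=3$, and $Q_j=Q'\otimes\CC[z,w]_j$ for $j=1,2$. As $z$ is injective on $Q_1$, the forms $x,y$ also kill $Q''$. They act on $Q'$ by matrices of linear forms in $z,w$, and these matrices commute. This makes $Q'\otimes\CC[z,w]$ an $S$-module. It is a quotient of $Q$, because $Q$ has a linear presentation. This contradicts the finiteness of $D_2$.
\end{proof}

Finally, suppose that $a$ has a syzygy $(x_0,x_1,x_2,x_3,0,\dots,0)$, with the $x_i$ a basis of $S_1$. Then its first four columns are $v_i=\sum_j h_{ij}x_j$, where $h_{ij}=-h_{ji}\in H$.

\begin{Lemma}\label{koszul}
In this situation, assume that the $h_{ij}$ span a space of dimension at least $3$, and that no three independent combinations of the columns lie in a subspace $H\otimes x$.
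\begin{enumerate}
\item If $m=3$, then $h(j)\le3$ for all $j$.
\item If $m=4$, $a$ is generically surjective and $\dim D_2\le1$, then $h(3)\le12$. Moreover, $h(3)\le9$ if $\dim D_1\le1$, and $h(3)\le7$ if $D_2$ is finite.
\end{enumerate}
\end{Lemma}

\begin{proof}
The $h_{ij}$ define a map $\bigwedge^2\CC^4\to H$ whose kernel has dimension at most $3$. The kernel meets $\bigwedge^2V$ nontrivially for a general hyperplane $V\subset\CC^4$ only if it equals $\bigwedge^2V'$ for some hyperplane $V'$. In that case $v_0,v_1,v_2\in H\otimes x_3$ in suitable coordinates, which is excluded. So $h_{01},h_{02},h_{12}$ are independent in general coordinates.

Put $\bar S=S/(x_3)$, with irrelevant ideal $\mathfrak m$. Over $\bar S$, the columns $v_0,v_1,v_2$ form the Koszul presentation of $\mathfrak m$, and $\bigwedge^2\mathfrak m$ is killed by $\mathfrak m$. For $m=3$ this gives $\bar h(j)=0$ for $j\ge1$.

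For $m=4$, the module $N/x_3N$ is, up to a shift, the quotient of $\mathfrak m(1)\oplus\bar S$ by the remaining columns $(q_i,l_i)$, where the $q_i$ are quadrics and the $l_i$ are linear. So $\bar h(0)=6$ and $\bar h(j)=\dim(\bar S/(l_i,q_i))_{j+1}$ for $j\ge1$. Some $l_i$ is nonzero and the ideal $(l_i,q_i)$ has finitely many zeros, so $\bar h(j)\le2$. If $\dim D_1\le1$, two of the $l_i$ are independent and $\bar h(j)\le1$. If $D_2$ is finite, the ideal has no zeros, so $\bar h(1)\le1$ and $\bar h(2)=0$.
\end{proof}

\section{Bundles with minimal spectrum}\label{sec:minimal}

Let $X$ be a component of type (M1) or (M6). We use Section \ref{sec:linear} with $H=H^1(\E(-1))$ and $W=H^0(B)$, so that $k=h(3)$. By stability, $W$ is a subspace of $H\otimes S_1$.

On any plane $\Pi$ we have $H^0(\E|_\Pi(-1))=0$, hence $h^0(\E|_\Pi)\le1$. By \eqref{kernels},
\begin{equation}\label{onecolumn}
\dim W\cap(H\otimes x)\le1\quad\text{for every }x\in S_1 .
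\end{equation}
If $a$ is generically surjective, then $\dim D_2\le1$. Indeed, a surface in $D_2$ occurs at least twice in $T$, so by \eqref{generic} it is a plane, and $r\ge2$ on a plane contradicts Lemma \ref{degeneracy}.

\begin{Lemma}
The matrix $a$ is generically surjective.
\end{Lemma}

\begin{proof}
Otherwise $m=4$, $t=0$, and $a$ consists of a zero row and a $3\times5$ matrix $a'$ that degenerates at most along a curve. The zero row accounts for $17$ conditions. We show that $k<c$, which contradicts Proposition \ref{count}. Primes refer to $a'$.

In \eqref{kernels} the first term is $\OO(-2)$. It is a subbundle of $G$, because the last row of $b$ vanishes nowhere. The quotient $\ker a/\OO(-2)$ is thus reflexive, hence equal to $\OO(-1)$, and $\ker a=\OO(-1)\oplus\OO(-2)$. Since $Q=\bigwedge^2N'\oplus N'(1)$, we get
\[
k=h'(3)+(60-50+5)=h'(3)+15 .
\]

If $a'$ vanishes on a line, then $c\ge17+26$, while $k\le27$ by Lemma \ref{growth}. Assume that it does not. Then the entries of a general combination of its rows span a space of dimension $u\ge3$. Otherwise every combination would vanish on a line, and a dimension count would give corank $3$ along a curve. Two general rows have at least $u+1$ independent columns, because $\dim W=5>u$. Filtering $\bigwedge^2N'$ by $e_1\wedge N'$ gives $h'(1)\le(4-u)+(8-u-1)\le5$. By Lemma \ref{growth}, $k\le24$.

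On the other hand, $a'$ has a linear syzygy. If its entries span a space of dimension $2$, $3$ or $4$, it imposes $21$, $27$ or $30$ conditions on $a'$, and it depends on $13$, $17$ or $19$ parameters. Hence $c\ge17+8>k$.
\end{proof}

\begin{Lemma}
We have $t=0$.
\end{Lemma}

\begin{proof}
If $t=m-1$, Lemmas \ref{curve} and \ref{lines} show that $\omega_C$ is invertible, so $D_2=\emptyset$ and $k=0$. Here $f=8m$, and \eqref{curvecount} gives $\dim X\le12m-1<16m-5$.

There remain $(m,t)=(3,1),(4,1),(4,2)$. The graded module $\coker b_0$ vanishes in degree $2$. This is clear for $t=1$, and for $t=2$ it follows from the Buchsbaum--Rim complex of five general columns. So $\cR$ is irreducible of the expected dimension. In the cases $(3,1)$ and $(4,2)$ we have $T=0$, since by \eqref{generic} it could only be a plane, which Lemma \ref{degeneracy} excludes.

A column of $b_0^T$ is a syzygy as in Lemma \ref{koszul}. Suppose that the $h_{ij}$ lie in a subspace $H_1$ of dimension $2$. Then the $m-2$ rows given by $H/H_1$ involve only $m-3+t$ columns. In the case $(3,1)$ this is a single entry. In the case $(4,2)$ it is a $2\times3$ matrix with a nonzero linear syzygy, coming from the other column of $b_0^T$. Both contradict $T=0$.

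In the case $(4,1)$ we get a $2\times2$ block. If its determinant defines an irreducible quadric $\Sigma$, Lemma \ref{degeneracy} gives $H^0(\E|_\Sigma)\ne0$, contrary to $H^0(\E)=H^1(\E(-2))=0$. Otherwise the block can be made triangular. On the plane where its first column vanishes, either $r\ge2$, or $r=1$ and $T+D\ne0$. This again contradicts Lemma \ref{degeneracy}.

In view of \eqref{onecolumn}, Lemma \ref{koszul} applies. It gives $\dim X\le38+3$ in the case $(3,1)$ and $\dim X\le49+9$ in the case $(4,2)$, and both bounds are too small.

In the case $(4,1)$ we must show that $k-c\le5$. If $D_2=\emptyset$, then $k=0$. If $D_2$ is finite and nonempty, then $k\le7$, and $c\ge3$ because $G^\vee(1)=\Omega^1_{\PP^3}(2)\oplus\OO(1)^2$ is globally generated. Suppose that $D_2$ contains a curve. Two distinct points impose $9$ conditions on $H^0(G^\vee(1))$. Take two $2$-dimensional spaces of rows meeting in dimension $i$; they depend on $8-i^2$ parameters. Their vanishing at the two respective points imposes $20-i$ conditions. Since both points can move along the curve,
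\[
c\ge(20-i)-(8-i^2)-6+2\ge8,
\]
while $k\le12$.
\end{proof}

\begin{prop}\label{minimal}
For $m=3,4$ there is at most one component with minimal generic spectrum. It has principal type and is unirational.
\end{prop}

\begin{proof}
We know that $t=0$ and that $a$ is generically surjective, and we prove \eqref{goal}. Assume that $k\ge\max(c,1)$. Let $K$ be the kernel of the natural map $W\otimes H\to\bigwedge^2H\otimes S_1$, and put $\kappa=\dim K$. Then $h(1)=\kappa+m(m-3)$.

\smallskip
\emph{Step 1: if $D_2$ is finite, then $c\ge9$.} A point of corank $3$ imposes $9$ conditions, so assume that $D_3=\emptyset$. By Lemma \ref{bott}, $D_2$ has length at least $k$. Containing a linearly independent subscheme of length $\ell\le3$ in $D_2$ imposes
\[
2\ell(m+1)-\ell\dim(\mathbb G\times\PP^3)=3\ell
\]
conditions. As $k\ge c$, the length of $D_2$ is therefore at least $3$. We are done unless $D_2$ has a subscheme of length $3$ on a line $L$. In that case the pencil $a|_L$ has $p\le1$, and $p=0$ would force $\tau\ge6$. So $p=1$ and $\tau=3$. Then $\theta\ge13$ by \eqref{theta}, and $c\ge13-4$.

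\smallskip
\emph{Step 2: if $D_2$ is infinite, then $c\ge2m+4$. If moreover $m=4$ and $W$ contains a nonzero decomposable tensor, then $c\ge13$.}

Suppose that $D_2$ contains an irreducible curve other than a line. The variety of quadruples $(a,p_1,p_2,p_3)$, with non-collinear $p_i\in D_2$, is irreducible of dimension $\dim\cR-9$. Moving the points along the curve gives $c\ge12$. For $m=4$ equality is impossible, because the points are isolated in $D_2$ for a general quadruple. To see this, take $a=(\operatorname{diag}(l_1,\dots,l_4)\mid(l_5,\dots,l_5)^T)$ with general linear forms $l_i$; then $D_2$ consists of ten points.

Suppose now that $D_2$ contains a line $L$. Then $a|_L$ is killed by a rank 2 quotient bundle $H\otimes\OO_L\to F$ of some degree $q\ge0$. We may assume that $H\otimes S_1\to H^0(F(1))$ is onto. Indeed, if the generic corank on $L$ is $2$, the kernel of $H\otimes\OO_L(1)\to F(1)$ is generically generated by sections, and if the corank is larger we can take $F$ trivial. Thus
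\[
c\ge(m+1)(q+4)-(mq+2m-4)-4=2m+4+q .
\]
For $m=4$, equality $c=12$ means that $W$ is a general $5$-dimensional subspace of a $12$-dimensional space $H'\otimes S_1+H\otimes\langle x,y\rangle$ with $\dim H'=2$. The decomposable tensors there form a fourfold in $\PP^{11}$, which $\PP(W)$ misses.

\smallskip
By these two steps and Lemma \ref{growth}, we have $h(1)\ge6$. So $\kappa\ge6$ if $m=3$, and $\kappa\ge2$ if $m=4$. Let $\Phi$ be the pencil defined by a general pair of elements of $K$.

\smallskip
\emph{Step 3: $\Phi$ has a member of rank one.} The constant matrices $u\colon W\to H$ that map both generators of $\Phi$ into $S^2H$ form a space of dimension $2m+g$, and the four coefficients of $a$ belong to it. Counting pairs $(a,\Phi)$ in two ways,
\[
4m(m+1)-c+2\kappa\le2m(m+1)-\theta+4(2m+g),
\]
that is, $c\ge2h(1)+\theta-4g$. But $c\le k\le2h(1)$. If $\Phi$ has no member of rank one, Lemma \ref{pencil} forces $p=\tau=0$ and equality throughout. Then $\Phi$ is equivalent to the pencil spanned by $(I\mid0)$ and $(0\mid I)$, and $a$ is a general $m\times(m+1)$ Hankel matrix of linear forms. Hankel matrices of corank $2$ have codimension $4$. So $D_2=\emptyset$ and $k=0$, a contradiction.

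\smallskip
\emph{Step 4: conclusion.} The elements of rank one in $K$ are the tensors $v\otimes e$ with $v\in W\cap(e\otimes S_1)$. They form a subset of $\PP(K)$ cut out by quadrics. By Step 3 it contains an irreducible hypersurface, which we may take of degree at most $2$. Since $v$ determines $e$, the point $[e]$ is constant along every line in this subset.

If $\kappa\ge4$, the hypersurface is connected by lines, so $W\supset e\otimes V$ with $\dim V=3$. Then $c\ge8m-5>2m(m-1)\ge k$.

If $\kappa=3$, then $m=4$, $h(1)=7$ and $k\le13$. If the subset contains a line, then $W\supset e\otimes V$ with $\dim V=2$, and $c\ge15$. Otherwise it contains a conic of bidegree $(1,1)$ in $\PP(W)\times\PP(H)$. Along this conic $v=e\otimes x$ with $x$ constant, which contradicts \eqref{onecolumn}.

If $\kappa=2$, then $m=4$ and $h(1)=6$. By Lemma \ref{growth}, $k\le8$ when $D_2$ is finite, and $k\le12$ in any case. This contradicts Steps 1 and 2.
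\end{proof}

\section{The remaining spectra}\label{sec:other}

\begin{prop}\label{others}
A component $X$ whose generic spectrum is not minimal has principal type. It is unirational and determined by its type.
\end{prop}

We go through Table \ref{table}. For a type that is not principal, we contradict the lower bound in Proposition \ref{count}. The following fact will be used several times:
\begin{equation}\label{binary}
\parbox{0.85\textwidth}{pairs of binary forms of degree $j$ whose greatest common divisor has degree $i$ have codimension $i$, and the quotient by such a pair has dimension $i$ in all degrees $\ge2j-1$.}
\end{equation}

\subsection{Monads with $\rank A_+\le2$}
For the Ein types (M2), (M5), (M13), (M15) we have $Q=0$, and \eqref{goal} is trivial. If $A_+=\OO(a_1)\oplus\OO(a_2)$, then $k=\dim(S/I)_{a_1+a_2+1}$, where $I$ is the ideal of entries of $a$.

\smallskip
\emph{Types} (M4), (M14), \emph{and} (M9) \emph{with $t=0$.} The numbers of linear and quadratic entries of $a$ are $(6,0)$, $(3,2)$ and $(4,2)$ respectively. The linear entries span a space of dimension at least $2$, by \eqref{generic} in the first two cases and by Lemma \ref{degeneracy} for a plane in the third. Let $k>0$. If the span has dimension $3$, then $k=1$ and $a$ vanishes at a point, so $c\ge2$. If it has dimension $2$, then $c\ge2+k$ by \eqref{binary}, unless $a$ vanishes on a line. In that event $k=6,7,6$ and $c\ge8,8,10$ respectively. So \eqref{goal} holds, and for (M14) we get $\dim X\le66<\Delta$.

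\smallskip
\emph{Type} (M9) \emph{with $t=1$.} Here $b_0^T=(f_1,f_2,x,y)^T$ is a regular sequence of degrees $2,2,1,1$. It generates $S_3$, so $c\ge0$. The rows of $a$ are Koszul syzygies. Hence the first two columns of $a$ form a matrix $xu+yv$ with $u,v$ constant, and the last two are $-uf$ and $-vf$ modulo $(x,y)$, where $f=(f_1,f_2)^T$. By Lemma \ref{degeneracy}, $a$ is generically surjective on every plane, so both $x$ and $y$ lie in $I$. The first two columns are independent by stability, so $f_1,f_2\in I$ as well. Thus $k=0$ and $\dim X\le57$.

\smallskip
\emph{Types} (M3), (M7), (M12) \emph{with $t=0$.} Write $A=\OO(p)\oplus\OO(1)$. The entries of the second row of $\alpha$ have no common zero; let $J$ be the ideal they generate. For a fixed second row, the equation is linear in the first row, with corank $\dim(S/J)_{p+2}$.

For (M7), $J$ contains a complete intersection of degrees $(1,2,2,2)$. The corank is zero, and $\dim X\le58$.

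For (M3) and (M12), the generators of $J$ have degrees $1,1,2,2,p+1$. If the linear forms are independent, $J$ contains a complete intersection of degrees $(1,1,2,p+1)$, and the corank is zero. They are dependent in codimension $3$, and then $J$ is a complete intersection of degrees $(1,2,2,p+1)$, with corank one. So $\dim X\le\delta$, with equality only if $\cP_X$ is dense in a vector bundle over an open set of second rows. This excludes (M3) and settles (M12).

\smallskip
\emph{Type} (M7) \emph{with $t>0$.} If $t=1$, then $G=T_{\PP^3}(-1)$, and the second row of $a$ is a nonzero section of $\Omega^1_{\PP^3}(2)$. Its entries span at least two dimensions, and four in general. So $k\le5$, with $k=0$ if $c=0$, and $\dim X\le58$. If $t=2$, the surjective $2\times5$ matrix $b_0$ has no linear syzygies, by the Buchsbaum--Rim complex. The second row of $a$ is then zero, contrary to \eqref{generic}.

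\smallskip
\emph{Types} (M3), (M12) \emph{with $t=1$.} Again write $A_+=\OO(p)\oplus\OO(1)$. In suitable coordinates, the two lower rows of $\alpha$ are
\[
\begin{pmatrix}0&y&-x&0&u&r_1&r_2&r_3\\0&0&0&0&f&x&y&z\end{pmatrix},
\]
with $\deg f=p$, $\deg u=p+1$ and $\deg r_i=2$. The equation between them has $9$ independent components instead of $10$, which contributes $1$ to $\varepsilon$. The equations for the top row are linear, with corank $\dim M'_{p+1}$, where $M'$ is the cokernel of this matrix.

The quotient $S/(f,x,y,z)$ of $M'$ vanishes in degrees $\ge p$. The annihilator of $e_2$ contains $x$, $y$, $(r_1,r_2)\cdot(z,f)$ and $uz-fr_3$. So the corank is at most the dimension of
\[
\CC[z,w]/(r_1,r_2,uz-fr_3)
\]
in degree $p+2$. These three binary forms have no common zero, so this dimension is at most one. Therefore $\dim X\le\delta+2<\Delta$.

\subsection{Type (M11)}
The five entries of $b_0$ span $S_1$. So $\cR$ is irreducible of the expected dimension, and $G=T_{\PP^3}\oplus\OO(1)$. The matrix $a$ is a $3\times5$ matrix of linear forms, and $k=h(5)$. If one of the hypotheses of Lemma \ref{koszul} failed, $a$ would degenerate on a plane, contrary to \eqref{generic}. Hence $k\le3$.

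If $k>0$, then $D_2\ne\emptyset$ by Lemma \ref{bott}. As $G^\vee(2)$ is globally generated, this condition defines an irreducible subvariety of codimension $3$ in $\cR$. That subvariety contains
\[
a=\begin{pmatrix}y&-x&0&0&0\\z&0&-x&0&0\\0&w&0&-y&0\end{pmatrix},\qquad b_0=(x,y,z,w,0).
\]
For this matrix $Q=\CC[w]\,e_1\wedge e_2\oplus\CC[z]\,e_1\wedge e_3\oplus\CC\,e_2\wedge e_3$, so $h(5)=2$. By semicontinuity, $c=3$ implies $k\le2$. This proves \eqref{goal}.

\subsection{Type (M10)}
Here
\[
a=\begin{pmatrix}a'&q\\0&l\end{pmatrix},
\]
where $a'$ is a $2\times3$ matrix of linear forms, $q$ has $1+t$ columns of quadrics, and $l$ is a row of $1+t$ linear forms. By stability, $a'$ degenerates only along a curve $C'$. Let $N'$ be its cokernel module and $I'$ its ideal of entries. Filtering $Q$ by $S\,e_1\wedge e_2$ gives
\[
k\le k'+\nu,\qquad k':=\dim(S/I')_5,\qquad \nu:=\dim\big(N'/(lN'+Sq)\big)_2 .
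\]
The degree $2$ is four above that of the generators of $N'$. We have $k'=0,1,6$ according to whether $a'$ vanishes nowhere, at a point, or on a line. These cases have codimension $0,3,8$ among all matrices $a'$.

\smallskip
\emph{The case $t=0$.} We need $k-c\le2$. On the plane $\Pi=\{l=0\}$, Lemma \ref{degeneracy} shows that $(a',q)$ degenerates at finitely many points. On a general line of $\Pi$, its cokernel module therefore has Hilbert function $(2,1)$ or $(2,2,1)$, and so $\nu\le5$.

If $C'\cap\Pi$ is finite, then $\nu\le3$, and $\nu=0$ when $c=0$. This gives $k-c\le2$. If $C'\cap\Pi$ is infinite, then $C'$ is not a smooth twisted cubic and $l$ satisfies at least two conditions. So $c\ge3,5,10$ for $k'=0,1,6$, and again $k-c\le2$.

\smallskip
\emph{The case $t=1$.} By \eqref{generic}, $l=(x,y)$ defines a line $L$. After rescaling, $b_0^T=(f_1,f_2,f_3,y,-x)^T$, where the quadrics $f_i$ have no common zero on $L$. The row $l$ and the linear part of $b_0$ depend on $9$ parameters instead of the expected $6$, while the equations for the upper rows are independent. So $\cR_X$ lies in an irreducible variety of dimension $\operatorname{expdim}\cR+3$. If $c'$ is its codimension there, then $\dim X\le57+k-c'$, and we need $k\le c'+1$.

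Put $R=\CC[z,w]$. Using an automorphism of $B$, assume that $f=(f_1,f_2,f_3)^T$ has entries in $R$. Write $a'=a_L+xu+yv$, with $a_L$ over $R$ and $u,v$ constant. The equation $ab_0^T=0$ gives
\[
a_Lf=0,\qquad q_1\equiv-vf,\qquad q_2\equiv uf\pmod{x,y}.
\]
Here $a_L$ ranges over a space of dimension $4$, and $u,v$ are arbitrary. The number $\nu$ is the dimension in degree $4$ of the quotient of $R^2$ by the columns of $a_L$ and by $q_1,q_2$.

Suppose that $a_L$ has rank $2$. Its kernel is generated by $f$, so it is surjective on $L$ and $\nu=0$. If $k'=6$, then $a'$ vanishes on a line disjoint from $L$, and $c'\ge8$. In all cases $k\le c'+1$.

Suppose that $a_L$ has rank $1$. A matrix $a'$ that vanishes on a line is surjective off that line, so $k'\le1$, and it suffices to show that $\nu\le c'$. There are three possibilities.
\begin{itemize}
\item The $f_i$ are independent. Rank one is then one condition, and in positive degrees $\coker a_L=R$. The images of $q_1,q_2$ are arbitrary quadrics. We apply \eqref{binary}; if both vanish, then $\nu=5$ and $c'\ge7$.
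\item The $f_i$ are dependent, which is one condition, so that $a_L$ has a single nonzero column, and the entries of this column are independent. Then $\coker a_L=(z,w)(1)$, and the images of $q_1,q_2$ are arbitrary cubics. We apply \eqref{binary}; if both vanish, then $\nu=6$ and $c'\ge9$.
\item The $f_i$ are dependent and so are the entries of that column, which makes two conditions. Then $\coker a_L\simeq R/(z)\oplus R$. The images of $q_1,q_2$ in $R$ are arbitrary members of the base point free pencil spanned by the $f_i$. If they span $2$, $1$ or $0$ dimensions, then $\nu\le1,3,6$ and $c'\ge2,3,6$ respectively.
\end{itemize}

Suppose finally that $a_L=0$, which imposes $4$ conditions. We may take the columns of $a'$ to be $xe_1$, $ye_1+xe_2$, $ye_2$. Then $x$ and $y$ kill $e_1\wedge e_2$. Since $q_1=-xe_3$ and $q_2=-ye_3$ in $N$, we have
\[
e_1\wedge q_1=e_2\wedge q_2=e_2\wedge q_1+e_1\wedge q_2=0 .
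\]
These relations say that $f_3$, $f_1$ and $2f_2$ kill $e_1\wedge e_2$. Hence $e_1\wedge e_2$ does not contribute to $k$, and $k\le\nu$. If $\det(q_1,q_2)$ is nonzero on $L$, then $\nu=4$. Otherwise there are at least two more conditions, and $\nu\le7$ because $q|_L\ne0$. So $k\le c'+1$ here too.

\subsection{Type (M8)}
We must show that $\dim X\le58$. Here
\[
a=\begin{pmatrix}x&q\\0&a'\end{pmatrix},
\]
where $x\ne0$ defines a plane $\Pi$, $q$ is a row of quadrics, and $a'$ is a $2\times(3+t)$ matrix of linear forms. Put $N'=N/Se_1$, and let $I'$ be the ideal of entries of $a'$. Since $xe_1=0$, we have the two bounds
\begin{align}
k&\le\dim(S/I')_3+\dim(N'/xN')_3,\label{first}\\
k&\le\dim(S/I')_2+\dim(Q/xQ)_1 .\label{second}
\end{align}

For $t=1$, write $b_0^T=(f,\lambda)^T$, where $f$ is a quadric and $\lambda$ consists of four linear forms spanning a space of dimension $\sigma\in\{3,4\}$. The part of $\cR$ with $\sigma=4$ is irreducible of the expected dimension. The part with $\sigma=3$ is irreducible of dimension one higher: $\lambda$ satisfies one condition, but each row of $a'$ satisfies only $9$ equations instead of $10$. Let $c'$ be the codimension of $\cR_X$ in the relevant part. What we need is
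\[
k-c\le2\quad(t=0),\qquad k-c'\le6\quad(t=1,\ \sigma=4),\qquad k-c'\le5\quad(t=1,\ \sigma=3).
\]

\smallskip
\emph{The case $t\le1$ with $a'|_\Pi$ not generically surjective.} By Lemma \ref{degeneracy}, we may assume that the last row of $a$ vanishes on $\Pi$, and that $\deg T\le1-t$ there. Thus $N/xN=(S/x)e_3\oplus N''$, where $N''$ is presented by the first two rows. By \eqref{second},
\[
k\le\dim N''_2+\dim(S/I')_2+\dim(\textstyle\bigwedge^2N'')_1 .
\]
If the second row spans at least two dimensions on $\Pi$, the last two terms add up to at most $2$. If it spans one dimension, they add up to at most $3+2$, because $\deg T\le1$ prevents $q$ from vanishing on the corresponding line.

For $t=0$, the kernel of $\OO_\Pi^3\to\OO_\Pi(2)\oplus\OO_\Pi(1)$ is $\OO_\Pi(\deg T-3)$, so $\dim N''_2\le8$. In the two cases we get $k\le10$ with $c\ge8$, and $k\le13$ with $c\ge12$.

For $t=1$, the last row gives a linear dependence among the entries of $\lambda$, so $\sigma=3$ and $c'\ge5$. On a general line of $\Pi$, the kernel of $\OO^4\to\OO(2)\oplus\OO(1)$ has degree $-3$ and contains the subbundle $\OO(-1)$ given by $\lambda$. Hence the restriction of $N''$ to this line has Hilbert function $(1,3,1)$. So $\dim N''_2\le5$ and $k\le10$, as required.

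\smallskip
\emph{The case $t=0$ with $a'|_\Pi$ generically surjective.} We show that $\varepsilon\le2$. The two lower rows of $\alpha$ form a surjective matrix $(0,a',u,r)$, where $u$ is a column of cubics and $r$ has three columns of quadrics. So $(a',r)$ vanishes nowhere. It drops rank at only finitely many points, since along a curve its cokernel would be $\OO(-2)$, which is not a quotient of $\OO(1)^2$.

The equation between the lower rows involves only $(a',r)$. Its differential has cokernel $(S/J)_3$, where $J$ is the ideal of entries of $(a',r)$. By Lemma \ref{degeneracy}, $a'$ does not vanish on a plane, so $J$ contains a complete intersection of degrees $(1,1,2,2)$. Hence the pairs $(a',r)$ form a variety of the expected dimension.

Fix $(a',r)$, and regard the two other equations as equations in $u$ and the top row of $\alpha$. Their differential has cokernel $M''_4$, where $M''$ is the quotient of $(S/x)^2$ by the columns of $(a',r,u)$. So $\varepsilon\le\dim M''_4$.

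Suppose that $a'|_\Pi$ does not vanish on a line. Choose general elements of degrees $1,1,2,3$ in the module spanned by the columns. The first three have rank at least one everywhere and drop rank at finitely many points, so the four together are surjective on $\Pi$. The Buchsbaum--Rim complex gives $\dim M''_4\le30-20-6-3+1=2$. If $a'|_\Pi$ vanishes on a line, then $M''$ is a module over that line, and general elements of degrees $2,2,3$ are surjective on it. Then $\dim M''_4\le h^1(\OO_{\PP^1}(-3))=2$.

\smallskip
\emph{The case $t=1$ with $a'|_\Pi$ generically surjective.} The only linear form killing $e_1\in H^1(\E(-2))$ is $x$, so $H^0(\E|_{\Pi'}(-1))=0$ for every plane $\Pi'\ne\Pi$. By Lemma \ref{degeneracy} and \eqref{generic}, $a'$ degenerates on no surface. Since it has the syzygy $\lambda$ with $\sigma\ge3$, its four columns are independent and its entries span at least three dimensions. Put $k':=\dim(S/I')_2=\dim(S/I')_3\le1$.

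If $\sigma=3$, take $\lambda=(x_1,x_2,x_3,0)$. The first three columns of $a'$ consist of two independent Koszul syzygies, whose entries span $\langle x_1,x_2,x_3\rangle$. In this case, therefore, $k'=1$ imposes two conditions on the last column.

Two general columns of $a'|_\Pi$ present a Cohen--Macaulay module $N^0$ supported on a conic, with $\dim N^0_3=10$. A nonzero element of $N^0$ generates a submodule whose Hilbert function is at least $1,2,3,\dots$.

If $a'|_\Pi$ has three independent columns, it follows that $\dim(N'/xN')_3\le6$, and $k\le6+k'$ by \eqref{first}. When $c'=0$, the matrix $a'|_\Pi$ drops rank at finitely many points, and $k\le3+k'$. The required inequalities follow.

Otherwise $a'=(xI_2\mid s)$ in suitable bases, and $N'=N^0$. The linear syzygies of such a matrix have $\sigma\le3$, so $\sigma=3$. The form $x$, which in general ranges over $\langle x_1,x_2,x_3\rangle$, is now determined by $a'$ up to a scalar. Hence $c'\ge2+2k'$. The first two entries $q_1,q_2$ of $q$ are independent modulo $x$, by \eqref{kernels} and $h^0(\E|_\Pi)=h^0(\OO_\Pi(1))$. The annihilator of $N'$ in $S/x$ is $(\det s)$, so one of them acts nontrivially on $N'$, and $\dim(N'/(q_1,q_2)N')_3\le7$. As $q_1,q_2$ kill $e_1$ modulo $x$, the bound \eqref{second} gives $k\le7+2k'\le5+c'$.

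\smallskip
\emph{The case $t=2$.} Let $C$ be the curve of Lemma \ref{curve}, so that $\pi_*\OO_C=\OO_{\PP^1}^3\oplus\OO_{\PP^1}(-1)$. Here $f=37$, and by \eqref{curvecount} it suffices to show that $v+k\le22$.

The annihilator of $e_1\in H^0(\omega_C(1))$ defines a subcurve $Y\subset C\cap\Pi$ with $h^0(\omega_Y(1))=1$, that is, a conic. We have $\pi_*(\I_Y/\I_C)=\OO_{\PP^1}^2$. Write $C=C_0\sqcup C_1$, where $C_0$ is the connected component containing $Y$. Put $\J=\I_Y/\I_{C_0}$, so that $\pi_*\J=\OO_{\PP^1}^i$ with $i\le2$. The sheaf $\J$ is generated by its global sections, which are nilpotent, so it is supported on $Y$. By Lemma \ref{lines}, $C_1$ depends on at most $8-4i$ parameters.

The curve $C_0$ is given by a surjection $\I_Y\to\J$, and
\[
\hom(\I_Y,\J)\le h^0(\J(1))+h^0(\J(2))=5i.
\]
So $C_0$ depends on $8$ parameters if $i=0$, and on at most $7+5-1$ if $i=1$. If $i=2$ and $Y$ is smooth, then $\J$ is determined by $Y$, and we get at most $8+10-1$.

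If $i=2$ and $Y$ is singular, then $\J$ is an extension of $\OO_{L'}$ by $\OO_L$, where $L,L'$ are lines in $Y$. Indeed, if $\J$ is supported on two lines, the sum of the subsheaves supported on each has colength at most one. If it is supported on one line, the equations of the line act on $\pi_*\J$ through a linear space of nilpotent $2\times2$ matrices, which can be made triangular. We now count extension classes and surjections, and subtract $2$ for rescaling $\OO_L$ and $\OO_{L'}$. This gives at most $1+10-2$ if $L\ne L'$, and at most $2+10-2$ if $L=L'$ and $x\J=0$. If $L=L'$ and $x\J\ne0$, the Koszul relation of $\I_Y$ imposes at least three conditions, and we get at most $4+7-2$. Singular conics depend on $7$ parameters. In all cases, then, $v\le17$.

To bound $k$, note that $Q_{-2}$ is spanned by $e_2\wedge e_3$ and $e_1\wedge N_0$. Since $\dim N_0=9$ and $\dim S_2e_1=5$, we have $\dim Q_{-2}\le5$. Let $\Xi$ be the section of $C$ by a general plane $w=0$. In each degree $\ge-1$, the module $N/wN$ is identified with $\omega_\Xi$. A linear form on $(Q/wQ)_j$ with $j\ge-1$ is determined by its values on the products of degrees $-1$ and $j+1$, and these define a linear form on $\bigwedge^2_{\OO_\Xi}\omega_\Xi$. Hence
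\[
k\le5+3\operatorname{length}\textstyle\bigwedge^2\omega_\Xi .
\]
If $\Xi$ is Gorenstein, then $v+k\le17+5$.

Otherwise $\Xi$ has local ideal $(y,z)^2$ or $(y^2,yz,z^3)$ at one point, so the length is one and $k\le8$. Then $\I_C\subset\I_L^2$ for a line $L$, and $\I_L^2/\I_C=\OO_{L'}(1)$ for a line $L'$, because $\chi(\OO_C)=3$. If $L'\ne L$, this sheaf would embed in $\OO_{L'}$, so $L'=L$. Thus $C$ is given by $L$ and a surjection $\OO_L(-2)^3\to\OO_L(1)$. These data form an irreducible family of dimension $15$, whose general member is generically Gorenstein. Hence $v\le14$, and again $v+k\le22$.

This completes the proof of Proposition \ref{others}. \qed

\section{The moduli spaces $\B(-1,6)$ and $\B(-1,8)$}\label{sec:moduli}

It remains to see that every principal type gives a component. We first note that each of them is the type of a stable bundle. For (M1) and (M6) this is due to Hartshorne \cite{H78}, and for (M2), (M5), (M13), (M15) to Ein \cite{Ein88}. For (M4), (M9), (M12), explicit monads are given in \cite[Theorems 14 and 16]{FJ21}, under the labels (P4), (P10), (P14).

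For (M11) it suffices to realize the spectrum $(1,3)$. Contrary to \cite[Proposition 17]{FJ21}, this spectrum does occur, as Fontes and Jardim later showed in \cite{FJ26}. Here is a short construction. Let $C$ be a smooth rational quartic. The rank 2 bundle $N_C\otimes\omega_C(3)$ is globally generated, so there is a surjection $\I_C\to\omega_C(3)$. By Ferrand's theorem \cite[Theorem 1.5]{H78}, its kernel defines a local complete intersection curve $Y$ with $\omega_Y=\OO_Y(-3)$. The Serre construction gives a stable bundle
\[
0\to\OO(-1)\to\E\to\I_Y\to0
\]
with $c_2(\E)=8$, $h^1(\E(-2))=h^0(\omega_C(1))=3$ and $h^1(\E(-3))=0$.

\begin{Theorem}\label{thm6}
The moduli space $\B(-1,6)$ has exactly four irreducible components, all unirational:
\begin{enumerate}
\item the Hartshorne component, of dimension $43$ and generic spectrum $(3)$;
\item two Ein components, of dimensions $43$ and $50$, with generic spectra $(2,1)$ and $(1,1,1)$;
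\item a component of dimension $45$ with generic spectrum $(1,2)$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm8}
The moduli space $\B(-1,8)$ has exactly six irreducible components, all unirational:
\begin{enumerate}
\item the Hartshorne component, of dimension $59$ and generic spectrum $(4)$;
\item two Ein components, of dimensions $67$ and $78$, with generic spectra $(1,2,1)$ and $(1,1,1,1)$;
\item a component of dimension $59$ with generic spectrum $(2,2)$;
\item a component of dimension $62$ with generic spectrum $(1,3)$, whose general point is the cohomology of a monad
\[
\OO(-3)^3\oplus\OO\to\OO(1)^5\oplus\OO(-2)^5\to\OO(2)^3\oplus\OO(-1);
\]
\item a component of dimension $64$ with generic spectrum $(2,1,1)$, whose general point is the cohomology of a monad
\[
\OO(-4)\oplus\OO(-2)\to\OO(2)\oplus\OO^2\oplus\OO(-1)^2\oplus\OO(-3)\to\OO(3)\oplus\OO(1).
\]
\end{enumerate}
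\end{Theorem}

\begin{proof}[Proof of Theorems \ref{thm6} and \ref{thm8}]
By Propositions \ref{minimal} and \ref{others} and their proofs, every component has principal type, is unirational of dimension $\Delta$, and is determined by its type.

Conversely, fix a principal type. By the examples above and Proposition \ref{count}, there is an irreducible family $V$ of bundles of this type with $\dim V\ge\Delta$. Let $X$ be a component containing $V$. If $X$ had another type, then $\dim X>\dim V$. By semicontinuity, the generic values of $h^1(\E(-2))$ and $h^1(\E(-3))$ on $X$ are at most those on $V$. But in Table \ref{table}, among the principal types with given $c_2$, a larger value of $\Delta$ always comes with a larger value of one of these two numbers. So $X$ has the given type.
\end{proof}

\begin{Corollary}
For $n=6$ and $n=8$, the bundles in $\B(-1,n)$ with $H^1(\E(-2))=0$ form an irreducible open subset of dimension $8n-5$. Every bundle in $\B(-1,8)$ with spectrum $(3,1)$ lies in the Hartshorne component, and in no other.
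\end{Corollary}

\begin{proof}
By semicontinuity, on the other components we have $h^1(\E(-2))\ge1$ if $n=6$, and $h^1(\E(-2))\ge2$ if $n=8$. The spectrum $(3,1)$ gives $h^1(\E(-2))=1$.
\end{proof}

\end{document}
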